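# Multi-η and multi-λ deformations of ℤ_{MN} permutation supercosets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two factors of a ℤ₄ permutation supercoset sigma model can be deformed independently without breaking integrability. We extend this to $G^M/G_0$, for any number $M$ of factors, any grading of order $MN$, and the whole Young–Osten series of kinetic terms, which contains the Green–Schwarz and pure-spinor cases. Each factor has its own deformation parameter and may be η or λ deformed. The operators in the action are interpolation maps between the poles of the twist function. For two factors we obtain closed formulae for every grading. For any $M$ we prove that a λ model exists for all positive levels and every positive coupling, and that interpolation is the only way to keep the form of the Lax connection. We also establish Poisson–Lie duality and Hamiltonian integrability, include Wess–Zumino terms, and solve the one-loop RG flow of the pure-spinor type models.

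## 1 Introduction

Superstrings on R-R AdS₃ backgrounds with 16 supersymmetries contain a sector described by a ℤ₄ permutation supercoset $(G\times G)/G_0$. Hoare, Levine and Seibold [1] constructed Poisson–Lie dual bi-η and bi-λ deformations of this model, in both the Green–Schwarz (GS) and pure-spinor (PS) formulations. They asked for the pattern behind their operators, and for an extension to $\mathbb Z_{2N}$ permutation supercosets that includes the further kinetic terms of [3].

We solve this problem, and the corresponding problem for any number $M\ge2$ of factors. The undeformed models live on $G^M/G_0$, have a $\mathbb Z_{MN}$ grading with projectors $P_n$, and have the action

$$\mathcal S=-\frac T2\int d^2\sigma\,\mathrm{STr}\big(g^{-1}\partial_+g\,P_-\,g^{-1}\partial_-g\big),\qquad P_-=\sum_{n\in I}nP_n,\qquad I=\{-K,\dots,MN-1-K\},\tag{1.1}$$

where $0\le K<MN$ and $\partial_\pm=\partial_\tau\pm\partial_\sigma$. The PS type models, $K=0$, are due to Young [2], and the general series to Osten [3]. The models of [1] have $M=N=2$, with $K=0$ (PS) or $K=1$ (GS).

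In sec. 2 we construct the multi-η models. The η deformation originates in [4,5]. With one parameter it is known for general gradings [3,6], and with two parameters for $M=N=2$ [7,1] and for the principal chiral model (PCM) [4].

In sec. 3 we construct the multi-λ models, extending [8,9,6,1]. We prove global existence, and a classification that strengthens the perturbative uniqueness check of [1].

In sec. 4 both families are derived from one action, which also gives hybrid models and WZ terms. We prove Hamiltonian integrability, which was not established in [1]. In sec. 5 we determine the one-loop RG flow for $K=0$.

We take from 4d Chern–Simons theory and integrable $\mathcal E$ models [10–12] the idea of attaching a quadratic Lie algebra to the poles of a one-form. It is related to the Gaudin constructions of deformed coupled PCMs [13] and of undeformed coupled cosets [14]. The models (1.1) require a one-form with only two zeros, each of order $M-1$. This gives non-linear constraints on the poles, which we solve.

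We work with complexified fields. Reality is discussed in sec. 6.

## 2 Multi-η models

Let $\mathfrak g$ be a finite-dimensional Lie superalgebra with a non-degenerate invariant form $\mathrm{str}$. Let $\theta$ be an automorphism of order $N$ that preserves the form, and let $\mathfrak g_j$ be its eigenspace with eigenvalue $e^{2\pi ij/N}$. Fields are valued in the Grassmann envelope, so no grading signs appear. In [1], $\theta$ is fermion parity.

On $\mathfrak f=\mathfrak g^M$ we use $\mathrm{STr}=\sum_a\mathrm{str}$ and the automorphism $(X_1,\dots,X_M)\mapsto(X_2,\dots,X_M,\theta X_1)$. With $\varpi=e^{2\pi i/MN}$, the image of $P_n$ consists of the vectors

$$\iota_nX=(X,\varpi^nX,\dots,\varpi^{(M-1)n}X),\qquad X\in\mathfrak g_n .$$

For numbers $c_a$, we write $\hat c$ for the operator that multiplies the $a$-th factor by $c_a$.

Let $\mathcal A$ be the algebra of Laurent polynomials $\sum_n z^nX_n$ with $X_n\in\mathfrak g_n$, and put $x=z^N$. Define three subspaces by their allowed exponents:

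$$V_-:\ n\in I,\qquad V_+:\ -n\in I,\qquad U:\ |n|<MN .\tag{2.1}$$

If $L_\pm\in V_\pm$, then the curvature $\mathcal F=\partial_+L_--\partial_-L_++[L_+,L_-]$ lies in $U$. The usual Lax connection of (1.1) is $(L(z),L(\varpi z),\dots,L(\varpi^{M-1}z))$, with $\iota_nL_{\pm,n}=P_n\,g^{-1}\partial_\pm g$. We seek deformations whose equations are still equivalent to $\mathcal F(z)=0$ for all $z$.

**The twist one-form.** Let $\Delta(x)$ be a polynomial of degree $2M$ with $\Delta(0)\neq0$. Set

$$\omega=\frac{x^{M-1}dx}{\Delta(x)},\qquad \mathfrak d=\mathcal A/\Delta\mathcal A,\qquad \langle\!\langle X,Y\rangle\!\rangle=\sum_{\text{zeros of }\Delta}\mathrm{Res}\ \mathrm{str}(XY)\,\omega .\tag{2.2}$$

This form is invariant and non-degenerate on $\mathfrak d$. We use two facts throughout.

**(i)** *The map $U\to\mathfrak d$ is injective.* The grade $j$ part of $\mathcal A$ is $z^j\mathbb C[x,x^{-1}]\otimes\mathfrak g_j$. Any $2M$ consecutive powers of $x$ form a basis modulo $\Delta$, and $U$ contains at most $2M$ consecutive powers in each grade.

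**(ii)** *In $\mathfrak d$ we have $V_-=V_+^\perp$.* For $X\in V_+$ and $Y\in V_-$, the function $\mathrm{str}(XY)$ is a combination of $x^s$ with $|s|<M$. Thus $\mathrm{str}(XY)\omega$ is regular at $0$ and $\infty$, and the residues in (2.2) sum to zero. Each $V_\pm$ contains $M$ powers per grade, so it has half the dimension of $\mathfrak d$.

**Action and equations of motion.** Let $R$ be an antisymmetric operator on $\mathfrak f$ that satisfies

$$[RX,RY]-R([RX,Y]+[X,RY])=-\hat\kappa^2[X,Y].\tag{2.3}$$

We absorb the deformation strengths into $R$, so $\kappa_a$ is the product $c_a\eta_a$ of [1]. It is real, imaginary or zero for a split, non-split or homogeneous factor respectively. With $R_g=\mathrm{Ad}_g^{-1}R\,\mathrm{Ad}_g$, the action is

$$\mathcal S=-\frac T2\int d^2\sigma\,\mathrm{STr}\Big(g^{-1}\partial_+g\,\mathcal P_-\frac1{1-R_g\mathcal P_-}\,g^{-1}\partial_-g\Big).\tag{2.4}$$

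Put $\mathcal P_+=\mathcal P_-^t$ and $A_\pm=(1\pm R_g\mathcal P_\pm)^{-1}g^{-1}\partial_\pm g$. For any constant $\mathcal P_-$, the equation of motion and the Maurer–Cartan identity are [1]

$$\begin{aligned}&\partial_+\mathcal P_-A_-+\partial_-\mathcal P_+A_++[A_+,\mathcal P_-A_-]+[A_-,\mathcal P_+A_+]=0,\\&\partial_+A_--\partial_-A_++[A_+,A_-]-\hat\kappa^2[\mathcal P_+A_+,\mathcal P_-A_-]=0 .\end{aligned}\tag{2.5}$$

**Integrability and solutions for $\mathcal P_\pm$.** Choose non-zero numbers $z_a,\beta_a$ and define

$$\epsilon_a=\kappa_a\beta_a,\qquad u_a=z_ae^{\epsilon_a},\qquad v_a=z_ae^{-\epsilon_a},\qquad (x_a,p_a,q_a)=(z_a^N,u_a^N,v_a^N).$$

We require the $p_a,q_a$ to be distinct, except that $p_a=q_a$ when $\kappa_a=0$. Expressions containing $\kappa_a^{-1}$ are then understood as limits at fixed $\beta_a$. Introduce two maps $\mathcal A\to\mathfrak f$,

$$(\mathsf EX)_a=\frac{X(u_a)+X(v_a)}2,\qquad(\mathsf DX)_a=\frac{X(u_a)-X(v_a)}{2\kappa_a}.$$

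*Suppose that $\mathsf E$ is invertible on $V_\pm$ and that*

$$\sum_a\kappa_a^{-1}x_a^s\sinh(Ns\epsilon_a)=0,\qquad 0<|s|<M .\tag{2.6}$$

*Then the operators*

$$\mathcal P_\pm=\mp\,\mathsf D\,(\mathsf E|_{V_\pm})^{-1}\tag{2.7}$$

*satisfy $\mathcal P_+=\mathcal P_-^t$, the action (2.4) is $G_0$ gauge invariant, and (2.5) is equivalent to the flatness of $L_\pm=(\mathsf E|_{V_\pm})^{-1}A_\pm$.*

To prove this, consider

$$\omega=\sum_ak_a\,d\log\frac{x-q_a}{x-p_a},\qquad k_a=\frac{\gamma}{\kappa_a},\qquad\gamma=\frac T4 .\tag{2.8}$$

Expanding at $0$ and $\infty$, the conditions (2.6) say that $\omega$ vanishes to order $M-1$ at both points. Hence $\omega$ has the form (2.2), with $\Delta\propto\prod_a(x-p_a)(x-q_a)$, and

$$\langle\!\langle X,Y\rangle\!\rangle=-2\gamma\,\mathrm{STr}(\mathsf EX\,\mathsf DY+\mathsf DX\,\mathsf EY).\tag{2.9}$$

Fact (ii) now gives $\mathcal P_+=\mathcal P_-^t$. The operators $\mathcal P_\pm$ commute with the diagonal $G_0$. They annihilate its Lie algebra, because constants belong to $V_\pm$ and are killed by $\mathsf D$. This gives gauge invariance.

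Next, the definitions imply

$$\mathsf E[X,Y]=[\mathsf EX,\mathsf EY]+\hat\kappa^2[\mathsf DX,\mathsf DY],\qquad\mathsf D[X,Y]=[\mathsf EX,\mathsf DY]+[\mathsf DX,\mathsf EY].\tag{2.10}$$

Since $\mathsf EL_\pm=A_\pm$ and $\mathsf DL_\pm=\mp\mathcal P_\pm A_\pm$, the two lines of (2.5) are $\mathsf D\mathcal F=0$ and $\mathsf E\mathcal F=0$. Together they say that $\mathcal F$ is divisible by $\Delta$. By (i), this holds exactly when $\mathcal F=0$.

**Existence.** A common rescaling of $\mathcal P_\pm^{-1}$, $T$, $R$ and $\kappa_a$ leaves the action unchanged. We may fix this freedom by $\sum_a\beta_a=M$. Together with (2.6), this reads

$$\sum_a\beta_ax_a^s\,\frac{\sinh(Ns\kappa_a\beta_a)}{Ns\kappa_a\beta_a}=M\delta_{s,0},\qquad|s|<M .\tag{2.11}$$

At $\kappa=0$ a solution is $\beta_a=1$, $z_a=\varpi^{a-1}$. There $\mathsf E(z^nX)=\iota_nX$ and $\mathsf D(z^nX)=n\,\iota_nX$. So $\mathsf E$ is invertible on $V_\pm$, and $\mathcal P_-=P_-$.

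Fix $z_1=1$, which leaves $2M-1$ equations for $2M-1$ unknowns. Their linearisation is $b(s)+s\,y(s)=0$, where

$$b(s)=\sum_a\varpi^{N(a-1)s}\delta\beta_a,\qquad y(s)=\sum_a\varpi^{N(a-1)s}\delta\log x_a .$$

Both sums have period $M$ in $s$. Comparing $s$ with $s-M$ gives $b(s)=y(s)=0$ for $0<s<M$, while $s=0$ gives $b(0)=0$. Hence $\delta\beta_a=0$, and $\delta\log x_a=\delta\log x_1=0$.

The implicit function theorem therefore gives *a unique solution near the undeformed one, holomorphic in the $M$ independent variables $\kappa_a^2$.* It covers every mixture of split, non-split, homogeneous and undeformed factors. In sec. 3 the split solution is extended to all $\kappa_a>0$.

**Two factors.** For $M=2$, label the factors $L,R$. The conditions (2.6) are solved by

$$z_L=1,\qquad z_R=\varpi,\qquad\kappa_a=\nu^{-1}\sinh N\epsilon_a,$$

where we leave the normalisation $\nu$ free. For $n\in I$, let $\bar n=n\pm N$ be the other element of $I$ congruent to $n$ modulo $N$. We have

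$$\mathsf E(z^nX)=\cosh(n\hat\epsilon)\,\iota_nX,\qquad P_n\iota_{\bar n}=0,\qquad P_n\hat c\,\iota_n=\tfrac12(c_L+c_R)\,\iota_n .$$

Thus $P_n\,\mathrm{sech}(\bar n\hat\epsilon)$ isolates the coefficient of $z^n$, and (2.7) becomes

$$\mathcal P_-=2\hat\kappa^{-1}\sum_{n\in I}\Big(\frac{\cosh n\epsilon_L}{\cosh\bar n\epsilon_L}+\frac{\cosh n\epsilon_R}{\cosh\bar n\epsilon_R}\Big)^{-1}\sinh(n\hat\epsilon)\,P_n\,\mathrm{sech}(\bar n\hat\epsilon).\tag{2.12}$$

This is the bi-η deformation for every $N$ and $K$.

To compare with [1], take $N=2$ and $\nu=2\cosh\epsilon_L\cosh\epsilon_R$. The parameters $a_{L,R}=(1+\kappa_{L,R}^2)^{-1/2}$ used there become

$$a_{L,R}=\frac{\cosh\epsilon_{R,L}}{\sqrt{\cosh^2\epsilon_L+\cosh^2\epsilon_R-1}} .$$

Then $K=1$ gives their GS operator $P_1+2a_La_RP_2-P_3$, and $K=0$ gives their PS operator.

## 3 Multi-λ models

**Action and equations of motion.** Let $\widetilde{\mathrm{STr}}=\sum_ak_a\,\mathrm{str}$ with $k_a\ne0$, and let $\mathcal Q^T$ denote the transpose of $\mathcal Q$ with respect to this form. The action is

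$$\mathcal S=\mathcal S_{\rm WZW}(g;\widetilde{\mathrm{STr}})+\int d^2\sigma\,\widetilde{\mathrm{STr}}\big(A_+g^{-1}\partial_-g-\partial_+gg^{-1}A_-+A_+g^{-1}A_-g-A_+\mathcal QA_-\big).\tag{3.1}$$

The WZW term is normalised as in [1], so the levels are $4\pi k_a$. Varying $A_\pm$ gives

$$g^{-1}\partial_-g+g^{-1}A_-g=\mathcal QA_-,\qquad-\partial_+gg^{-1}+gA_+g^{-1}=\mathcal Q^TA_+ .$$

The equation for $g$ then has the two equivalent forms

$$\partial_+\mathcal QA_--\partial_-A_++[A_+,\mathcal QA_-]=0,\qquad\partial_+A_--\partial_-\mathcal Q^TA_++[\mathcal Q^TA_+,A_-]=0 .\tag{3.2}$$

**Integrability and solutions for $\mathcal Q$.** *Choose non-zero $u_a,v_a$ such that the $2M$ numbers $p_a=u_a^N$, $q_a=v_a^N$ are distinct and*

$$\sum_ak_a(p_a^s-q_a^s)=0,\qquad0<|s|<M .\tag{3.3}$$

*Let $\mathcal Q$ send $(X(v_a))_a$ to $(X(u_a))_a$ for every $X\in V_-$. Then (3.1) is $G_0$ gauge invariant, and (3.2) is equivalent to the flatness of the connection $L_\pm\in V_\pm$ defined by*

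$$L_+(u_a)=A_{a+},\qquad L_-(v_a)=A_{a-}.$$

Lagrange interpolation shows that $L_\pm$ and $\mathcal Q$ are well defined. If $n_j$ is the least element of $I$ congruent to $j$ modulo $N$, then on $\mathfrak g_j^M$

$$\mathcal Q_{ab}=\Big(\frac{u_a}{v_b}\Big)^{n_j}\prod_{c\ne b}\frac{p_a-q_c}{q_b-q_c}.\tag{3.4}$$

By (3.3), the one-form (2.8) has the form (2.2). Fact (ii) reads

$$\sum_ak_a\,\mathrm{str}(L_+L_-)(u_a)=\sum_ak_a\,\mathrm{str}(L_+L_-)(v_a),\tag{3.5}$$

which says that $(\mathcal Q^TA_+)_a=L_+(v_a)$. Both $\mathcal Q$ and $\mathcal Q^T$ commute with $G_0$ and fix the diagonal $\mathfrak g_0$, so the action is gauge invariant. The equations (3.2) are now $\mathcal F(u_a)=\mathcal F(v_a)=0$. By (i), they are equivalent to $\mathcal F=0$.

**Two factors.** Take $z_L=1$, $z_R=\varpi$ as before, and put

$$e^{-2\epsilon_L}=\lambda\chi,\qquad e^{-2\epsilon_R}=\lambda/\chi,\qquad W_\chi=\mathrm{diag}(\chi^{-1/2},\chi^{1/2}).$$

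The values of $z^nX$ at the $v_a$ form the vector $\lambda^{n/2}W_\chi^{-n}\iota_nX$. Its values at the $u_a$ form $\lambda^{-n/2}W_\chi^{n}\iota_nX$. The argument that gave (2.12) now gives

$$\mathcal Q=\frac2{\chi^{N/2}+\chi^{-N/2}}\sum_{n\in I}\lambda^{-n}\,W_\chi^{\,n}\,P_n\,W_\chi^{\,\bar n},\qquad\frac{k_L}{k_R}=\frac{\chi^N-\lambda^N}{1-\chi^N\lambda^N}.\tag{3.6}$$

For $N=2$, the sets $I=\{-1,0,1,2\}$ and $I=\{0,1,2,3\}$ reproduce the GS and PS operators of [1] term by term. Equation (3.6) is the pattern asked for there. At $\chi=1$ it reduces to the one-parameter operator $\sum_{n\in I}\lambda^{-n}P_n$.

**Existence for arbitrary levels.** The levels are quantised, so it matters whether (3.3) can be solved for prescribed $k_a$. In app. A we prove the following.

*For all $k_1,\dots,k_M>0$ and $H>0$, the system (3.3) has a solution with distinct $q_a$ and*

$$0<|q_a|<1,\qquad p_a=1/\bar q_a,\qquad-\sum_ak_a\log|q_a|=H .\tag{3.7}$$

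*Up to a rotation of $x$, there is exactly one such solution for each cyclic order of the factors. It is real analytic in $(k_a,H)$. For the order $1,\dots,M$ it continues the solution of (2.11), with $\kappa_a=H/(MNk_a)$.*

The multi-λ model therefore has $M$ free levels and one continuous coupling $H$, which can take any positive value.

**Uniqueness.** Call a linear map *scalar* if it acts by a numerical $M\times M$ matrix in each grade $j$. For $M=N=2$, these are the operators considered in [1].

*Assume that $[\mathfrak g_i,\mathfrak g_j]\neq0$ for all $i,j$, and let $\mathcal Q$ be scalar. Suppose that there are invertible scalar maps $A_\pm\mapsto L_\pm\in V_\pm$ under which the graded components of (3.2) and the coefficients $\mathcal F_s$ of $\mathcal F$ are numerical linear combinations of each other. Then $\mathcal Q$ is given by (3.4), with distinct $p_a,q_a$ that obey (3.3).*

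The $a$-th component of the first equation in (3.2) is the curvature of a connection

$$\Big(\sum_{n\in-I}c_n^+L_{+,n}\,,\ \sum_{m\in I}c_m^-L_{-,m}\Big).$$

By hypothesis this curvature equals $\sum_sc_s\mathcal F_s$ for some numbers $c_s$. The derivative terms give $c_n^\pm=c_n$. Since no bracket vanishes identically, the quadratic terms give

$$c_nc_m=c_{n+m},\qquad n\in-I,\quad m\in I .$$

Invertibility implies that some $c_n$ is non-zero, so $c_0=1$. The set $I$ contains $1$ or $-1$. In either case $c_1c_{-1}=1$, and induction along the two intervals $\pm I$ gives $c_n=c_1^n$. The connection is therefore $L(u_a)$, with $u_a=c_1$.

In the same way, the second equation in (3.2) gives points $v_a$. Invertibility makes the $p_a$ distinct among themselves, and likewise the $q_a$. So $\mathcal Q$ is (3.4). The definition of $\mathcal Q^T$ is (3.5), whose grade zero part is (3.3).

It remains to exclude $p_a=q_b$. By (3.3), the one-form (2.8) is either zero or has $2M-2$ zeros. In the second case it has $2M$ distinct poles, as required. In the first case $\{p_a\}=\{q_a\}$. Then (3.2) gives only $M$ combinations of the $2M-1$ independent grade zero coefficients of $\mathcal F$, which contradicts the hypothesis.

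For $M=2$, the two conditions (3.3) imply $p_Lq_L=p_Rq_R$. After rescaling $z$, (3.6) with complex $\lambda,\chi$ is therefore the general solution. The only further freedom is to multiply individual $u_a,v_a$ by $N$-th roots of unity, which composes $\mathcal Q$ with powers of $\theta$. This applies in particular to $\mathfrak{psu}(1,1|2)$ and $\mathfrak d(2,1;\alpha)$.

## 4 Poisson–Lie duality

### 4.1 A common action

Let $\Delta$ now be any polynomial as in (2.2). Let $\mathfrak b=\mathfrak b^\perp$ be a Lagrangian subalgebra of $\mathfrak d$, and let $\mathbb B\subset\mathbb D$ be the corresponding groups. For $l\in\mathbb D$, $B_+\in\mathfrak b$ and $L_-\in V_-$, define

$$\mathcal S=\mathcal S_{\rm WZW}(l;\langle\!\langle\,,\rangle\!\rangle)+\int d^2\sigma\Big(\langle\!\langle B_+,l^{-1}\partial_-l+l^{-1}L_-l\rangle\!\rangle-\langle\!\langle\partial_+ll^{-1},L_-\rangle\!\rangle\Big).\tag{4.1}$$

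This is a first-order form of a dressing coset action [15]. It does not require the bilinear form to be non-degenerate on $V_\pm/\mathfrak g_0$, so it applies to every $K$.

Set $B_-=l^{-1}\partial_-l+l^{-1}L_-l$ and $L_+=lB_+l^{-1}-\partial_+ll^{-1}$. The variation of (4.1) is

$$\delta\mathcal S=\int d^2\sigma\Big(\langle\!\langle\delta B_+,B_-\rangle\!\rangle+\langle\!\langle L_+,\delta L_-\rangle\!\rangle+\langle\!\langle\delta l\,l^{-1},\mathcal F\rangle\!\rangle\Big).\tag{4.2}$$

The auxiliary equations are $B_-\in\mathfrak b$ and, by (ii), $L_+\in V_+$. The equation for $l$ says that $\mathcal F$ vanishes in $\mathfrak d$. By (i), $\mathcal F(z)=0$ for all $z$. *Thus (4.1) has a Lax connection of the form (2.1) for every $\Delta$ and $\mathfrak b$.*

There are two gauge symmetries. For $\xi\in\mathfrak b$, take $\delta l=l\xi$ and $\delta B_+=\partial_+\xi+[B_+,\xi]$. Then (4.2) reduces to $-\int\langle\!\langle\xi,\partial_-B_+\rangle\!\rangle=0$. For $\xi\in\mathfrak g_0$, take $\delta l=-\xi l$ and $\delta L_-=\partial_-\xi+[L_-,\xi]$. Then it reduces to $-\int\langle\!\langle\xi,\partial_+L_-\rangle\!\rangle=0$.

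Where $\mathrm{Ad}_l\mathfrak b$ is transverse to $V_\pm$, the auxiliary fields can be eliminated. This gives a sigma model on $G_0\backslash\mathbb D/\mathbb B$.

**Multi-λ models.** For the one-form (2.8) with distinct poles, evaluation at the $v_a$ and the $u_a$ identifies $\mathfrak d$ with $\mathfrak f\oplus\mathfrak f$. The bilinear form is $\widetilde{\mathrm{STr}}\oplus(-\widetilde{\mathrm{STr}})$. Take $\mathfrak b$ to be the diagonal, and write

$$l=(g,1),\qquad B_+=(A_+,A_+),\qquad L_-=(A_-,\mathcal QA_-).$$

Substitution in (4.1) gives (3.1).

**Multi-η models.** By (2.10), the map $X\mapsto\mathsf EX+e\,\mathsf DX$ identifies $\mathfrak d$ with $\mathfrak f\oplus e\mathfrak f$, where $e^2=\hat\kappa^2$. The subspace $\mathfrak b=\{RY+eY\}$ is a subalgebra by (2.3), and it is Lagrangian by (2.9). Write

$$l=g^{-1}\in G^M,\qquad B_+=\mathrm{Ad}_g(R_gY+eY),\qquad L_-=A_-+e\,\mathcal P_-A_- .$$

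The WZW term vanishes because $\mathfrak f$ is isotropic, and we are left with

$$\mathcal S=-2\gamma\int d^2\sigma\,\mathrm{STr}\Big(Y\big[(1-R_g\mathcal P_-)A_--g^{-1}\partial_-g\big]+g^{-1}\partial_+g\,\mathcal P_-A_-\Big).$$

Eliminating $Y$ and $A_-$ gives (2.4).

The split multi-η and the multi-λ models therefore have the same $(\mathfrak d,V_\pm)$ and differ only in $\mathfrak b$. They are Poisson–Lie dual, with

$$k_a=\frac{T}{4\kappa_a},\qquad\mathcal P_-=\hat\kappa^{-1}\frac{\mathcal Q-1}{\mathcal Q+1}.$$

**Hybrid models.** The algebra $\mathfrak d$ is a direct sum over $a$, so we can choose $\mathfrak b$ separately in each summand. Any subset of the factors can thus be λ deformed, while the others are η deformed or left undeformed.

**Wess–Zumino terms.** Modulo rescalings of $x$, a general $\Delta$ has $2M$ parameters. This is $M-1$ more than in secs. 2 and 3. The extra parameters are the total residues of $\omega$ at each pair of poles.

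For $\Delta\propto\prod_a(x-x_a)^2$, take $\mathfrak b$ to consist of the classes that vanish at every $x_a$. Then (4.1) is $G^M$ invariant and contains WZ terms with coefficients $\mathrm{Res}_{x_a}\omega$.

For simple poles, suppose that $\mathfrak g=\mathfrak n_+\oplus\mathfrak h\oplus\mathfrak n_-$ has a triangular decomposition. At a pair of poles with residues $r,r'$, take

$$\mathfrak b_a=\{(n_++h,\ n_-+\mu h)\},\qquad r+\mu^2r'=0 .$$

This is a Lagrangian subalgebra. At $\mu=-1$ it is the Drinfel'd–Jimbo η deformation. We thus obtain η deformations with WZ terms for all $M,N,K$. Models of this kind were constructed for the ℤ₄ GS case in [16].

### 4.2 Hamiltonian integrability

Let $\varphi^m$ be local coordinates on $\mathbb D/\mathbb B$ and write $l^{-1}dl=\ell_m\,d\varphi^m$. From (4.1), the momentum conjugate to $\varphi^m$ is $\langle\!\langle\ell_m,2B_\sigma-\ell_\sigma\rangle\!\rangle$, plus the contribution of the WZ term. This relation determines $B_\sigma\in\mathfrak b$ and does not involve $V_\pm$.

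Hence $\mathcal J=lB_\sigma l^{-1}-\partial_\sigma ll^{-1}$ is the usual $\mathcal E$ model current. Its Poisson bracket is [15,17]

$$\Big\{\mathcal J,\int d\sigma\,\langle\!\langle\xi,\mathcal J\rangle\!\rangle\Big\}=-\tfrac12\big(\partial_\sigma\xi+[\mathcal J,\xi]\big).\tag{4.3}$$

The image of the Legendre map is given by $\mathcal J=L_\sigma\in V_++V_-$. On it the Hamiltonian density is $-\langle\!\langle L_\tau,L_\sigma\rangle\!\rangle$. None of these statements refers to $\mathfrak b$, which is the canonical form of the duality.

Let $\mathcal L(z)$ be the unique representative of $\mathcal J$ with exponents in $[-MN,MN-1]$. It equals $L_\sigma(z)$ on the constraint surface. Put $\psi(z)=x^M/\Delta(x)$ and $\nabla_z=\partial_\sigma+\mathrm{ad}\,\mathcal L(z)$. For $Y=\sum_j Y^{(j)}\in\mathfrak g$, define

$$r(z,w)Y=\sum_{j=0}^{N-1}\frac{z^jw^{N-j}}{z^N-w^N}\,Y^{(j)},\qquad r^t(w,z)Y=\sum_{j=0}^{N-1}\frac{w^jz^{N-j}}{w^N-z^N}\,Y^{(-j)} .$$

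We claim that, for any test function $Y(\sigma)$,

$$\Big\{\mathcal L(z),\int d\sigma\,\mathrm{str}\big(Y\mathcal L(w)\big)\Big\}=-\frac12\Big(\frac{\nabla_z\,r^t(w,z)Y}{\psi(w)}+\frac{r(z,w)\nabla_wY}{\psi(z)}\Big).\tag{4.4}$$

This is a Maillet bracket [18] with twist one-form $\omega=\psi\,dx/x$, of the type found in cyclotomic affine Gaudin models [19].

To prove (4.4), set $\xi(z)=\psi(w)^{-1}r^t(w,z)Y$. This function is $O(z)$ at zero and $O(1)$ at infinity. Therefore $\mathrm{str}(\xi\mathcal L)\omega$ is regular at both points, and its residue at $x=w^N$ gives

$$\langle\!\langle\xi,\mathcal J\rangle\!\rangle=\mathrm{str}\big(Y\mathcal L(w)\big).$$

By (4.3), the bracket equals $-\frac12\nabla_z\xi$ modulo $\Delta$. The second term in (4.4) vanishes modulo $\Delta$, and it cancels the pole of the first term at $z^N=w^N$. The sum is $O(z^{-MN})$ at zero and $O(z^{MN-1})$ at infinity. It is therefore the required representative.

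Now let $\Phi(w)$ be a conjugation-invariant function of the monodromy of $\mathcal L(w)$. It is conserved by the Lax equation. Its functional derivative $Y$ is periodic and obeys $\nabla_wY=0$. By (4.4), $\Phi(w)$ generates a periodic gauge transformation of $\mathcal L(z)$, so

$$\{\Phi(z),\Phi(w)\}=0 .$$

The primary constraints restrict the exponents of $\mathcal L$ to the interval $I\cup(-I)$. The behaviour of $\xi$ at $0$ and $\infty$ shows that $\nabla_z\xi$ has exponents in the same interval. The charges thus also commute weakly with these constraints, for every $K$.

### 4.3 κ-symmetry in the GS case

Take $M=N=2$ and $K=1$, with $\theta$ fermion parity, and eliminate the auxiliary fields. For $\delta l\,l^{-1}=z\xi_1+z^{-1}\xi_{-1}$, we evaluate (4.2) by residues at $0$ and $\infty$. Only $\mathcal F_{\pm3}$ contribute, and

$$\delta\mathcal S=\int d^2\sigma\,\mathrm{str}\big(c\,\xi_1[L_{+,1},L_{-,2}]+c'\,\xi_{-1}[L_{+,-2},L_{-,-1}]\big)$$

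with non-zero constants $c,c'$. The stress tensor is proportional to $\langle\!\langle L_\pm,L_\pm\rangle\!\rangle\propto\mathrm{str}(L_{\pm,\mp2}^2)$.

Up to constants, these are the expressions of the undeformed model. Its κ-symmetry therefore extends to every $\Delta$ and $\mathfrak b$, including the hybrid models and those with WZ terms.

## 5 Renormalisability and scale invariance

We now take $K=0$. We assume that the Killing form of $\mathfrak g$ is $2c_G\,\mathrm{str}$, and that $\mathfrak g_0$ acts with zero supertrace on each $\mathfrak g_j$. The second assumption is automatic if $N\le2$ or $[\mathfrak g_0,\mathfrak g_0]=\mathfrak g_0$.

*For simple poles, the model (4.1) is one-loop renormalisable within the family (2.2). The residues of $\omega$ do not run, and*

$$\frac{d\Pi}{dt}=\frac{c_G}{2\pi},\qquad\Pi=\int_0^\infty\omega .\tag{5.1}$$

A linear flow of periods was conjectured by Costello and has been studied for other classes of models in [20]. One-loop renormalisability was known for the one-parameter PS type models [21] and for the ℤ₄ PS models of [1].

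**Period coordinates.** Let $y_i$ be the poles of $\omega$ and $r_i$ its residues. A variation at fixed residues has the form

$$\delta\omega=d\Psi,\qquad\Psi=-\sum_i\frac{r_i\,\delta y_i}{x-y_i},\qquad\delta\Pi=\Psi(\infty)-\Psi(0).\tag{5.2}$$

Since $\delta\omega$ vanishes to order $M-1$ at $0$ and $\infty$, the function $\Psi$ is constant to order $M$ at both points. If also $\delta\Pi=0$, then $\Psi$ is a constant plus a multiple of $x^M/\Delta$. Such a variation is a rescaling of $x$.

Hence the $2M-1$ independent residues and $\Pi$ are local coordinates on the $2M$-dimensional space of polynomials $\Delta$ modulo rescaling.

**The flow.** Let $W\subset V_+$ be spanned by the strictly negative powers of $z$. We have $V_+=W\oplus\mathfrak g_0$ and $V_+\cap V_-=\mathfrak g_0$. So $W$ is non-degenerate, $G_0$ invariant and orthogonal to $\mathfrak g_0$.

For a dressing coset defined by such data, Ševera and Valach [22] showed that the one-loop flow leaves $\mathfrak d$, its form and $\mathfrak b$ fixed. Up to diffeomorphisms and B-field gauge transformations, it moves $W$ according to

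$$\langle\!\langle\dot X,Y\rangle\!\rangle=C\,\mathrm{STr}_W\big(Z\mapsto[[Z,Y]_{W^\perp},X]_W\big),\qquad X\in W,\quad Y\in V_- .\tag{5.3}$$

The subscripts denote orthogonal projections, and $C$ is a universal constant. The formula is stated in [22] for ordinary groups. For supergroups we use the same tensor identity with the usual sign rule.

All the brackets in (5.3) lie in $U$. The projections onto $W$ and $W^\perp$ therefore take the negative and non-negative powers respectively. For $X=z^{-m'}A$ and $Y=z^mB$, the trace vanishes unless $m=m'$. In that case it equals

$$\sum_{n=1}^mt_{-n},\qquad t_j=\mathrm{STr}_{\mathfrak g_j}(\mathrm{ad}_A\mathrm{ad}_B).$$

Cyclicity gives $t_j=t_{j+m}-\mathrm{STr}_{\mathfrak g_{j+m}}\mathrm{ad}_{[A,B]}=t_{j+m}$. Thus $t_j$ has both periods $m$ and $N$, and the sum is $m/N$ times the Killing form. Writing $[\,\cdot\,]_0$ for the constant term, (5.3) becomes

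$$\langle\!\langle\dot X,Y\rangle\!\rangle=2Cc_G\,\big[\mathrm{str}(X\,x\partial_xY)\big]_0 .\tag{5.4}$$

Compare this with the motion of $W$ caused by (5.2). Identify $\mathfrak d$ with $\mathfrak g^{2M}$ by evaluation at the poles, and put $f=\mathrm{str}(Y\,x\partial_xX)$. This function contains only powers $x^s$ with $|s|<M$. The residue theorem gives

$$\langle\!\langle\delta X,Y\rangle\!\rangle=\sum_ir_i\frac{\delta y_i}{y_i}f(y_i)=(\mathrm{Res}_0+\mathrm{Res}_\infty)\,\Psi f\,\frac{dx}x=-\delta\Pi\,[f]_0=\delta\Pi\,\big[\mathrm{str}(X\,x\partial_xY)\big]_0 .$$

This agrees with (5.4) for all $X,Y$ when $\dot\Pi=2Cc_G$. By continuity the result extends to the η models with some $\kappa_a=0$.

In the normalisation (2.11), we have $\Pi=MNT/2$. The PCM has $M=2$, $N=1$ and $\dot T=c_G/2\pi$, which fixes $C=1/4\pi$. This proves (5.1).

For the multi-λ models $\Pi=2H$. For the multi-η models, $\kappa_a/T$ and $R/T$ stay fixed. The respective solutions are

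$$H(t)=H(0)+\frac{c_G}{4\pi}\,t,\qquad T(t)=T(0)+\frac{c_G}{\pi MN}\,t .$$

In particular, all these models are one-loop scale invariant when the Killing form vanishes. For the undeformed cosets this was shown in [23].

As a check, take $M=2$ and $N=1$. The coupling $\mathrm h$ of [1] is

$$\mathrm h=\frac{4k_L\sinh\epsilon_L}{e^{-\epsilon_L}+e^{-\epsilon_R}},\qquad k_L\sinh\epsilon_L=k_R\sinh\epsilon_R,\qquad H=k_L\epsilon_L+k_R\epsilon_R .$$

Differentiating at fixed levels,

$$\frac{d\mathrm h}{dH}=\frac{e^{\epsilon_L+\epsilon_R}}{\cosh^2\frac{\epsilon_L-\epsilon_R}2}=\frac{2(\mathrm h+2k_L)(\mathrm h+2k_R)\big(2k_Lk_R+\mathrm h(k_L+k_R)\big)}{\big(4k_Lk_R+\mathrm h(k_L+k_R)\big)^2}.$$

After rescaling the couplings by $4\pi$, this gives the one-loop beta function of [9,1].

## 6 Conclusions

The bi-deformations of [1] are the case $M=N=2$ of a family defined by interpolation between the poles of $x^{M-1}dx/\Delta(x)$. Equations (2.12) and (3.6) solve the $\mathbb Z_{2N}$ problem posed there. Equations (2.7) and (3.4), together with the existence results, solve it for any number of factors.

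Several questions are not settled here. For $M=2$, the operator (2.12) has real coefficients for real or imaginary $\epsilon_a$ and real $\nu$, and (3.6) has real coefficients for $\lambda,\chi>0$. These operators are therefore compatible with any real form that preserves the factors and the projectors $P_n$. For $M\ge3$, the undeformed B-field is already imaginary when the same real form is used for every factor [3], and we have not classified the real forms.

Our RG result is restricted to one loop and to $K=0$. We have also not constructed the supergravity backgrounds of the GS models.

## A Solving the constraints for all positive levels

Given points $q_a$ in the unit disc, put $p_a=1/\bar q_a$ and

$$\mathcal G(x)=\sum_ak_a\log\Big|\frac{1-\bar q_ax}{x-q_a}\Big|,\qquad d\mathcal G=-\mathrm{Re}\,\omega .$$

The conditions (3.3) for $s$ and $-s$ are complex conjugates. They say that $\mathcal G$ has a critical point of multiplicity $M-1$ at the origin. The last condition in (3.7) is $\mathcal G(0)=H$.

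We use the standard construction of a one-form from flat cylinders. A related one-sided system is known to be governed by plane trees [24].

**Existence.** Take flat cylinders

$$C_0=\{0\le\mathrm{Re}\,w\le H\}\big/\,2\pi i\textstyle\sum_ak_a,\qquad C_a=\{\mathrm{Re}\,w\ge H\}\big/\,2\pi ik_a .$$

Divide the circle $\mathrm{Re}\,w=H$ of $C_0$ into arcs of lengths $2\pi k_a$, in the chosen cyclic order. Identify the $M$ division points, and glue $C_a$ to the $a$-th resulting loop by a translation.

At the vertex, $M$ half-discs from $C_0$ alternate with one half-disc from each $C_a$. So the vertex is a cone point of angle $2\pi M$. After filling in the end of each $C_a$, we have a Riemann surface with one boundary circle and Euler characteristic $-(M-1)+M=1$. It is a disc.

Uniformise it to the unit disc with the vertex at $0$, and let $q_a$ be the end of $C_a$. The form $dw$ has a zero of order $M-1$ at $0$ and a simple pole of residue $-k_a$ at each $q_a$. Hence $\mathrm{Re}\,w-\mathcal G$ is harmonic in the disc and vanishes on its boundary, so $\mathrm{Re}\,w=\mathcal G$. This proves (3.3) and (3.7).

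**Uniqueness.** For any solution, $\omega$ vanishes only at $0$ and $\infty$. So $H$ is the only critical value of $\mathcal G$ in the disc.

By gradient flow, the region $0<\mathcal G<H$ is a flat cylinder of height $H$ and circumference $2\pi\sum_ak_a$. The region $\mathcal G>H$ consists of $M$ half-infinite cylinders of circumferences $2\pi k_a$.

The level set $\mathcal G=H$ is connected, since it is a limit of connected level curves of the first cylinder. It has a single vertex, of valence $2M$. Each half-infinite cylinder must therefore meet the vertex, and it occupies exactly one of the $M$ sectors there in which $\mathcal G>H$. The order of these sectors defines the cyclic order of the factors.

The surface is thus the one glued above. Two solutions with the same data differ by an automorphism of the disc that fixes $0$, which is a rotation.

**Dependence on the parameters.** By (5.2), the levels and $\Pi=2H$ determine the poles locally and holomorphically, up to rescaling. For real $(k_a,H)$, the reflection $x\mapsto1/\bar x$ preserves the equations. So the local solution can be rescaled to satisfy (3.7). Its cyclic order is locally constant, and it therefore coincides with the unique solution above. This proves real analyticity.

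Finally, for small real $\kappa_a>0$, the equations (2.11) are invariant under $(\beta_a,x_a)\mapsto(\bar\beta_a,1/\bar x_a)$. Local uniqueness makes $\beta_a$ real and $|x_a|=1$. Hence (3.7) holds with $H=MN\gamma$.

As $\kappa\to0$, we have $\mathcal G\to H\,\mathrm{Re}\,\frac{1+x^M}{1-x^M}$ away from the $x_a$. The descending gradient lines from the origin approach the rays $x^M<0$, which separate the $q_a$ in the order $1,\dots,M$. The solution of (2.11) therefore lies on this branch.
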